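\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\EEnd}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
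\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ide}{id}

\title[Hyperelliptic quotients of Higgs moduli spaces]{Symplectic resolutions of hyperelliptic quotients of Higgs moduli spaces from \'etale slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a hyperelliptic curve of genus three. Abuaf and Carini showed that the moduli spaces of rank two Higgs bundles on $C$, of degree zero or with trivial determinant, have quotients by an involution for which the blow-up of the reduced singular locus is a symplectic resolution. We give a short proof. We apply Luna's slice theorem to the underlying vector bundles, with the involution included in the group, and pass to cotangent bundles. This reduces the theorem to one computation with square matrices.
\end{abstract}
\maketitle

\addtocontents{toc}{\protect\setcounter{tocdepth}{-1}}
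\section*{Introduction}

Let $C$ be a smooth complex projective hyperelliptic curve of genus three, with hyperelliptic involution $\sigma$. Write $\MM_C(2,0)$ for the moduli space of semistable Higgs bundles $(E,\phi)$ of rank two and degree zero on $C$, and $\MM_C(2,\OO_C)$ for the subvariety where $\det E\cong\OO_C$ and $\tr\phi=0$. Both are singular and carry a symplectic form on the stable locus. The purpose of this paper is to give a simpler proof of the following two results of Abuaf and Carini \cite{AC}.

\begin{thmx}\label{thm-GL}
The map $\iota\colon(E,\phi)\mapsto(\sigma^*E^*,-\sigma^*\phi^t)$ is a symplectic involution of $\MM_C(2,0)$. The quotient $X\coloneqq\MM_C(2,0)/\iota$ is a holomorphic symplectic variety of dimension $18$, and the blow-up of its reduced singular locus is a symplectic resolution.
\end{thmx}

\begin{thmx}\label{thm-SL}
The map $\sigma\colon(E,\phi)\mapsto(\sigma^*E,\sigma^*\phi)$ is a symplectic involution of $\MM_C(2,\OO_C)$. The quotient $Y\coloneqq\MM_C(2,\OO_C)/\sigma$ is a holomorphic symplectic variety of dimension $12$, and the blow-up of its reduced singular locus is a symplectic resolution.
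\end{thmx}

We deduce both from a description of $Y$ around each of its points. Let $\NN_n$ be the Hamiltonian reduction of the cotangent bundle of the space of $n\times n$ matrices by the orthogonal group $\Ort_n$, acting by right multiplication.

\begin{thmx}\label{thm-local}
Every point of $Y$ has an analytic neighbourhood which is isomorphic, compatibly with the two-forms, to an open subset of $\NN_n\times\CC^{12-n(n+1)}$ for some $0\leq n\leq3$.
\end{thmx}

\subsection*{The original proof}
In \cite{AC}, Higgs bundles are viewed as sheaves on a surface, so that the local model of Kaledin and Lehn \cite{KL}, which rests on formality, applies at the most singular points (see also \cite{KY}). The involution is then matched with a covering involution of that model. The conclusion is spread to the other singular points by means of Kaledin's stratification and product decomposition \cite{Kal} and a normal flatness argument.

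\subsection*{Slices for vector bundles}
None of these steps is needed here. The vector bundle underlying a strictly polystable Higgs bundle of rank two is itself polystable, and a Higgs field is a cotangent vector to the deformations of the bundle \cite{Hit}. It therefore suffices to linearise a group action on the \emph{smooth} parameter space of semistable vector bundles, which Luna's theorem does. Since $\sigma$ is part of the group, there is no involution left to identify afterwards. Since the argument applies at every strictly polystable point, there is nothing to spread along strata.

Apart from the construction and basic properties of the moduli spaces, we use four classical results: Luna's theorem, the first fundamental theorem for $\Ort_n$, the holomorphic Lefschetz formula and the equivariant Darboux theorem.

\subsection*{Related work}
Laszlo \cite{Las} used Luna slices to study the singularities of moduli spaces of vector bundles on curves. The variety $\NN_n$ is well known: it is the square-zero cone in $\mathfrak{sp}_{2n}$, resolved by the cotangent bundle of the Lagrangian Grassmannian \cite{KP,Ter}. This resolution is identified with a blow-up in \cite{LS} for $n=2$ and in \cite[\S2]{AC} for all $n$. We reprove what we need in a single chart, where the identification comes down to Cramer's rule. From \cite[\S5]{AC} we keep two ideas: separating the lifts of $\sigma$ to a stable Higgs bundle according to their determinant, and passing from Theorem \ref{thm-SL} to Theorem \ref{thm-GL} by an \'etale cover.

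\subsection*{Outline}
Section \ref{sec-slices} lifts Luna's theorem to cotangent bundles, and Section \ref{sec-model} resolves $\NN_n$. Section \ref{sec-Higgs} computes the action of $\sigma$ on deformations. The three theorems are proved in Section \ref{sec-proofs}.

\subsection*{Notation and conventions}
Varieties are reduced separated schemes of finite type over $\CC$. Reductive groups may be disconnected, and $\git$ denotes a good quotient. We put $M\coloneqq\MM_C(2,\OO_C)$ and $J\coloneqq\Pic^0(C)$, and give $\omega_C$ its natural $\sigma$-linearisation. The involution $\sigma$ has eight fixed points on $C$. It acts as $-1$ on $J$, on $H^1(\OO_C)$ and on $H^0(\omega_C)$.

\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}
\tableofcontents

\section{Symplectic varieties and \'etale slices}\label{sec-slices}

\subsection{Symplectic resolutions}
Following \cite{Bea}, a \emph{holomorphic symplectic variety} is a normal variety with a symplectic form on its smooth locus whose pull-back to one, or equivalently every, resolution is regular. The resolution is \emph{symplectic} if this pull-back is non-degenerate. For a variety with a rational two-form, consider the property
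\begin{equation}\label{star}\tag{$*$}
\begin{gathered}
\text{the blow-up of the reduced singular locus is smooth,}\\
\text{and the form pulls back to a regular symplectic form on it.}
\end{gathered}
\end{equation}
A normal variety with \eqref{star} is a holomorphic symplectic variety, and the blow-up is a symplectic resolution. Property \eqref{star} is local in the analytic and \'etale topologies, and is preserved by products with smooth symplectic varieties.

\subsection{Reduction of cotangent bundles}
Let a reductive group $G$, with Lie algebra $\mathfrak g$, act on a smooth variety $A$ with a good quotient. Write $\lambda$ for the tautological one-form on $T^*A$.

\begin{defn}[Hamiltonian reduction]
We set
\[
T^*_GA\coloneqq\{(x,\xi)\in T^*A\mid\xi(\mathfrak g\cdot x)=0\},\qquad Q(A,G)\coloneqq T^*_GA\git G,
\]
with their reduced structures. A rational two-form on $Q(A,G)$ is \emph{canonical} if, over some dense open subset of $Q(A,G)$, the variety $T^*_GA$ is smooth and the form pulls back to $d\lambda$.
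\end{defn}

The quotient exists because $T^*_GA$ is affine over $A$. By generic smoothness, it has at most one canonical form.

An equivariant map $A'\to A$ is \emph{strongly \'etale} if $A'\git G\to A\git G$ is \'etale and $A'=(A'\git G)\times_{A\git G}A$.

\begin{thm}[Luna's slice theorem, {\cite[\S III.1]{Luna}}]\label{luna}
Let $x\in A$ have closed orbit and stabiliser $H$, and let $N\coloneqq T_xA/\mathfrak g\cdot x$. Then $H$ is reductive, and there are a smooth affine $H$-stable locally closed subvariety $S\subseteq A$ through $x$ and an $H$-equivariant map $S\to N$ such that $G\times^HS\to A$ and $S\to N$ are strongly \'etale, for $G$ and $H$ respectively.
\end{thm}

Luna states this for affine $A$; one applies it over an affine open subset of $A\git G$.

\begin{lem}[Slices for cotangent bundles]\label{cot-slice}
In the situation of Theorem \ref{luna} there are \'etale maps
\[
Q(A,G)\longleftarrow Q(S,H)\longrightarrow Q(N,H)
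\]
which pull canonical forms back to canonical forms. The image of the left-hand map contains the class of every point of $T_G^*A$ lying over $x$.
\end{lem}

\begin{proof}
Let $A'\to A$ be strongly \'etale. Its differential identifies $T^*A'$ with $A'\times_AT^*A$, respecting $\lambda$ and the vector fields of the action. Hence $T^*_GA'=(A'\git G)\times_{A\git G}T^*_GA$. As invariants commute with flat base change, we obtain
\[
Q(A',G)=(A'\git G)\times_{A\git G}Q(A,G).
\]
So $Q(A',G)\to Q(A,G)$ is \'etale and respects canonical forms.

Apply this to the two maps of Theorem \ref{luna}. For $A'=G\times^HS$ and $s\in S$ we have $T_sA'/\mathfrak g\cdot s=T_sS/\mathfrak h\cdot s$. Thus $T^*_GA'=G\times^HT^*_HS$, the form $\lambda$ restricts to the tautological form on $T^*_HS$, and $Q(A',G)=Q(S,H)$. The last assertion holds because $x\in S$.
\end{proof}

\section{The matrix model and its resolution}\label{sec-model}

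Let $h\in\Ort_n$ act on the space $\Mat_n$ of $n\times n$ matrices by $a\mapsto ah^{-1}$. This is the sum of $n$ copies of the standard representation. Put $\NN_n\coloneqq Q(\Mat_n,\Ort_n)$, so that $\NN_0$ is a point and $\NN_1=\CC^2/\pm1$.

\begin{prop}[Resolution of the matrix model]\label{model}
For $n\geq1$, the variety $\NN_n$ has dimension $n(n+1)$, carries a canonical form $\omega_n$, and satisfies \eqref{star}.
\end{prop}

\begin{proof}
\emph{A resolution.} Write points of $T^*\Mat_n$ as $2n\times n$ matrices $x=\binom ac$, with $\lambda=\tr(c^t\,da)$. The covector $c$ annihilates $a\cdot\mathfrak{so}_n$ exactly when $c^ta$ is symmetric, that is, when $\im x$ is isotropic for the standard symplectic form on $\CC^{2n}$. By the first fundamental theorem \cite{Weyl}, the entries of $xx^t$ generate the $\Ort_n$-invariant polynomials in $x$. Every isotropic subspace lies in a Lagrangian one, and every symmetric $n\times n$ matrix has the form $aa^t$. Therefore $x\mapsto xx^t$ identifies
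\[
\NN_n=\{B\in\Mat_{2n}\mid B=B^t,\ \im B\text{ is isotropic}\}.
\]
Let $\widetilde\NN_n$ be the variety of pairs $(\Lambda,B)$ with $\Lambda\subseteq\CC^{2n}$ Lagrangian, $B$ symmetric and $\im B\subseteq\Lambda$. It is a vector bundle over the Lagrangian Grassmannian. The group $\SP_{2n}$ acts compatibly by $x\mapsto gx$ and $(\Lambda,B)\mapsto(g\Lambda,gBg^t)$, and $\widetilde\NN_n$ is covered by the translates of the chart $U\cong\CC^{n(n+1)}$ given by
\begin{equation}\label{chart}
\Lambda=\im\begin{pmatrix}1\\ s\end{pmatrix},\qquad
B=\begin{pmatrix}b&bs\\ sb&sbs\end{pmatrix},\qquad s,b\in\Mat_n\text{ symmetric}.
\end{equation}
The projection $\rho\colon\widetilde\NN_n\to\NN_n$ is proper. It is an isomorphism away from $D\coloneqq\{\rk B<n\}$ and has positive-dimensional fibres over $D$. As $\rho^{-1}(D)\cap U=\{\det b=0\}$, the codimension of $D$ is at least two.

\smallskip
\emph{The form.} Over the dense open subset $\{\det b\neq0\}$ of $\NN_n$, the points of $T^*_{\Ort_n}\Mat_n$ are the matrices $\binom a{sa}$ with $a$ invertible and $s$ symmetric. They form a smooth variety, on which $b=aa^t$ and
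\[
\lambda=\tr(a^ts\,da)=\tfrac12\tr(s\,db).
\]
So the canonical form exists, and $\rho^*\omega_n=\frac12\tr(ds\wedge db)$ is symplectic on all of $U$. Since $\SP_{2n}$ preserves $d\lambda$, it preserves $\omega_n$. Hence $\rho^*\omega_n$ is symplectic on $\widetilde\NN_n$.

It follows that $D$ is the singular locus. Indeed, if $\NN_n$ were smooth at some $B\in D$, then $\omega_n$ would be regular at $B$ by Hartogs' theorem. Non-degeneracy of $\rho^*\omega_n$ would then make $d\rho$ injective along the positive-dimensional fibre $\rho^{-1}(B)$, which is impossible.

\smallskip
\emph{The blow-up.} Let $I\subseteq\CC[\NN_n]$ be the radical ideal of $D$. It contains the $n\times n$ minors of $B$, among them $\delta\coloneqq\det b$. In $\CC[U]=\CC[s,b]$ the polynomial $\delta$ is irreducible, and every element of $I$ vanishes on its zero set. Thus $I\cdot\OO_U=(\delta)$. By $\SP_{2n}$-invariance $I\cdot\OO_{\widetilde\NN_n}$ is invertible, so $\rho$ lifts to an equivariant proper birational morphism $\beta\colon\widetilde\NN_n\to\operatorname{Bl}_I\NN_n$. It sends $U$ to the affine chart with coordinate ring
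\[
\CC[\NN_n][I/\delta]\subseteq\CC[s,b].
\]
This subring contains the entries of $b$. It also contains those of $s$: by Cramer's rule, the entries of $\delta s=(sb)\operatorname{adj}(b)$ are, up to sign, $n\times n$ minors of the matrix $B$ in \eqref{chart}. The two rings are therefore equal, and $\beta$ is an open immersion on $U$ and on its translates. Being \'etale, proper and birational, $\beta$ is an isomorphism.
\end{proof}

\section{Higgs bundles and the hyperelliptic involution}\label{sec-Higgs}

\subsection{The moduli spaces}\label{standard}
We recall some standard facts \cite{Hit,Nit,Sim,BR}. The varieties $\MM_C(2,0)$ and $M$ are normal, irreducible and quasi-projective, of dimensions $18$ and $12$. Their points correspond to polystable Higgs bundles. The stable loci are smooth, and their symplectic forms extend $d\lambda$ from the cotangent bundles of the moduli spaces of stable vector bundles. At a stable point, the tangent space of $M$ is $\mathbb H^1$ of the complex
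\begin{equation}\label{complex}
\EEnd_0E\xrightarrow{\ [-,\phi]\ }\EEnd_0E\otimes\omega_C,
\end{equation}
whose $\mathbb H^0$ and $\mathbb H^2$ vanish. Here $\EEnd_0$ denotes trace-free endomorphisms.

By naturality of Serre duality, $\sigma$ acts on the cotangent bundle inside $M$ as the cotangent lift of $E\mapsto\sigma^*E$. It is therefore symplectic, and the form descends to a rational two-form $\omega_Y$ on the normal variety $Y$.

\subsection{Higgs fields as cotangent vectors}
Fix a point $p\in C$ with $\sigma(p)=p$ and an integer $m\gg0$, and put $k\coloneqq2m-4$. Consider the quotients
\begin{equation}\label{quot}
\OO_C(-mp)^{\oplus k}\twoheadrightarrow E
\end{equation}
such that $E$ is a rank two bundle with trivial determinant and $\CC^k\to H^0(E(mp))$ is an isomorphism. Those with $E$ semistable form a smooth variety $\RR$. The group $\PGL_k$ acts on $\RR$ with a good quotient, and the closed orbits are those of polystable bundles. The Kodaira--Spencer map identifies the normal space to an orbit with $H^1(\EEnd_0E)$; see \cite{LeP,Las}.

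Pull-back by $\sigma$ acts on $\RR$ and commutes with $\PGL_k$. So the reductive group
\[
G\coloneqq\PGL_k\times\langle\sigma\rangle
\]
acts on $\RR$ with a good quotient, and the $G$-orbits of polystable bundles are closed.

\begin{lem}[$Y$ as a Hamiltonian reduction]\label{open}
The variety $Q(\RR,G)$ is an open subset of $Y$, and the restriction of $\omega_Y$ to it is canonical.
\end{lem}

\begin{proof}
By construction \cite[\S\S3, 5]{Nit}, we have $M=F\git\PGL_k$, where $F$ parametrises quotients \eqref{quot} together with a trace-free Higgs field $\phi$ such that $(E,\phi)$ is semistable. Let $\mathcal E$ be the universal quotient on $\RR\times C$. The cokernel of $\mathfrak g\otimes\OO_\RR\to T_\RR$ is $R^1\mathrm{pr}_{\RR*}\EEnd_0\mathcal E$. Relative Serre duality thus identifies $T^*_G\RR$ with the open subset of $F$ where $E$ is semistable. This identification is natural, hence $G$-equivariant.

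If $(E,\phi)$ is strictly semistable, then $E$ is an extension of line bundles of degree zero, so $E$ is semistable. Hence $F\setminus T^*_G\RR$ consists of orbits of stable Higgs bundles, each of which is a whole fibre of $F\to M$. It follows that $T^*_G\RR\git\PGL_k$ is open in $M$, and so $Q(\RR,G)$ is open in $Y$.

Finally, $\RR$ is a principal $\PGL_k$-bundle over the moduli space of stable bundles. There $T_G^*\RR$ is the pull-back of the cotangent bundle of that moduli space, compatibly with $\lambda$. So $\omega_Y$ is canonical.
\end{proof}

\subsection{The action on deformations}
By a \emph{lift} of $\sigma$ to a vector bundle we mean a fibrewise linear automorphism of its total space covering $\sigma$.

\begin{lem}[Split bundles]\label{split}
Let $r\in\RR$ represent $E=L\oplus L^{-1}$, with $L\in J$. Let $H\subseteq G$ be its stabiliser and $N=H^1(\EEnd_0E)$ the normal space to its orbit. Then
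\[
(N,H)\cong\begin{cases}
(\Mat_3,\Ort_3)&\text{if }L^2\cong\OO_C,\\
(\Mat_2\oplus\,\CC^3,\Ort_2)&\text{otherwise},
\end{cases}
\]
where $\Ort_2$ acts trivially on $\CC^3$.
\end{lem}

\begin{proof}
A point of $\RR$ is a bundle $E$ with a basis of $H^0(E(mp))$, up to isomorphism. So $H$ consists of the automorphisms of $E$ and the lifts of $\sigma$ to $E$, modulo scalars, and it acts on $N$ in the natural way. Recall that $\sigma^*L\cong L^{-1}$.

If $L^2\cong\OO_C$, then $E=L\otimes\CC^2$ and $N=H^1(\OO_C)\otimes\mathfrak{sl}_2$. The automorphisms give $\PGL_2=\SO(\mathfrak{sl}_2)$. A lift of $\sigma$ to $L$ commutes with them and acts on $N$ as $-1$. Hence $H=\SO_3\times\{\pm1\}=\Ort_3$, and $N$ is the sum of three standard representations.

Otherwise write $E=L\oplus\sigma^*L$, and let $\alpha$ be the lift of $\sigma$ which exchanges the summands. The automorphisms give the torus of classes $\operatorname{diag}(t,1)$, which $\alpha$ inverts. So $H=\CC^*\rtimes\langle\alpha\rangle=\Ort_2$. The torus has weights $1,-1,0$ on the summands of
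\[
N=H^1(L^2)\oplus H^1(L^{-2})\oplus\bigl(H^1(\OO_C)\otimes\operatorname{diag}(1,-1)\bigr).
\]
The first two have dimension two by Riemann--Roch and are exchanged by $\alpha$, so together they form two standard representations. On the third, $\alpha$ changes the sign of both tensor factors, so it acts trivially.
\end{proof}

For stable points we use the holomorphic Lefschetz formula \cite[Thm.~4.12]{AB}. For a vector bundle $V$ on $C$ with an involutive lift of $\sigma$, it reads
\begin{equation}\label{lefschetz}
\tr(\sigma\mid H^0(V))-\tr(\sigma\mid H^1(V))=\frac12\sum_{\sigma(q)=q}\tr(\sigma\mid V_q).
\end{equation}

\begin{lem}[Stable fixed points]\label{stable}
If a stable point $(E,\phi)\in M$ is fixed by $\sigma$, then the $(-1)$-eigenspace of $\sigma$ on $T_{(E,\phi)}M$ has dimension two.
\end{lem}

\begin{proof}
Choose a lift $\alpha$ of $\sigma$ to $E$ preserving $\phi$. By stability $\alpha^2$ is a scalar, and we rescale so that $\alpha^2=1$. Apply \eqref{lefschetz} to both terms of \eqref{complex}. As $\sigma$ acts by $-1$ on the fibres of $\omega_C$ at the eight fixed points, we get
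\[
\tr(\sigma\mid T_{(E,\phi)}M)=-\sum_{\sigma(q)=q}\tr\bigl(\Ad\alpha_q\mid\mathfrak{sl}(E_q)\bigr).
\]
Since $\det E$ is trivial, $\det\alpha_q=\pm1$ does not depend on $q$. If it were $1$, every $\alpha_q$ would be a scalar and the trace would be $-24$. This is impossible for an involution of a $12$-dimensional space. So each $\alpha_q$ has eigenvalues $1$ and $-1$, each $\Ad\alpha_q$ has trace $-1$, and $\sigma$ has trace $8=10-2$.
\end{proof}

\section{Proof of the main results}\label{sec-proofs}

We first describe $Y$ locally, then resolve it, and finally pass to $X$.

\subsection{The quotient of \texorpdfstring{$\MM_C(2,\OO_C)$}{M(2,O)}}

\begin{proof}[Proof of Theorem \ref{thm-local}]
Let $y\in Y$ be the image of a polystable Higgs bundle $(E,\phi)$.

Suppose $(E,\phi)$ is not stable. Then $E=L\oplus L^{-1}$ with $L\in J$, so $E$ is represented by a point $r\in\RR$ with closed orbit, and $y$ is the class of $(r,\phi)\in T_G^*\RR$. By Lemmas \ref{open} and \ref{cot-slice}, a neighbourhood of $y$ is isomorphic to an open subset of $Q(N,H)$. By Lemma \ref{split}, the latter is $\NN_3$ or $\NN_2\times T^*\CC^3$. The two-forms correspond, because both pull back to the unique canonical form of $Q(S,H)$.

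Suppose $(E,\phi)$ is stable. If $\sigma$ does not fix it, then $Y$ is smooth and symplectic at $y$, and Darboux's theorem gives the claim with $n=0$. If $\sigma$ fixes it, we use the equivariant Darboux theorem: near a fixed point, a symplectic involution is conjugate to its derivative by a symplectic isomorphism (see \cite[\S22]{GS}; the proof is the same in the holomorphic setting). The two eigenspaces of the derivative are orthogonal symplectic subspaces. By Lemma \ref{stable}, a neighbourhood of $y$ is then isomorphic to an open subset of $(\CC^2/\pm1)\times\CC^{10}=\NN_1\times\CC^{10}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-SL}]
We saw in \S\ref{standard} that $\sigma$ is symplectic and that $Y$ is normal of dimension $12$. By Theorem \ref{thm-local} and Proposition \ref{model}, it satisfies \eqref{star} locally, hence globally.
\end{proof}

\subsection{The quotient of \texorpdfstring{$\MM_C(2,0)$}{M(2,0)}}

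\begin{proof}[Proof of Theorem \ref{thm-GL}]
Write $T^*J=J\times H^0(\omega_C)$ and consider
\[
\pi\colon M\times T^*J\to\MM_C(2,0),\qquad\bigl((E,\phi),(L,\psi)\bigr)\mapsto(E\otimes L,\phi+\psi\ide).
\]
This is the base change of $(L,\psi)\mapsto(L^2,2\psi)$ along $(\det,\tr)$. It is thus an \'etale Galois cover, whose group $J[2]$ acts by tensor product on both factors. The splitting $\EEnd E=\EEnd_0E\oplus\OO_C$ is orthogonal for the trace pairing. So the symplectic form pulls back to the form of $M$ plus twice that of $T^*J$.

For $(E,\phi)\in M$, the pairing $\Lambda^2E\cong\OO_C$ gives $(E^*,-\phi^t)\cong(E,\phi)$. For $(L,\psi)\in T^*J$ we have $(\sigma^*L^{-1},-\sigma^*\psi)\cong(L,\psi)$. Therefore
\[
\iota\circ\pi=\pi\circ(\sigma\times\ide).
\]
Since $\sigma$ fixes $J[2]$ pointwise, $\sigma\times\ide$ commutes with the Galois group. Hence $\iota$ is a symplectic involution, and
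\[
X=(Y\times T^*J)/J[2].
\]
The action of $J[2]$ is free, as it is free on $T^*J$. So $Y\times T^*J\to X$ is \'etale and surjective, and it respects the two-forms. By Theorem \ref{thm-SL}, $X$ is normal of dimension $18$ and satisfies \eqref{star}.
\end{proof}

\begin{rmk}[Two commuting involutions]
The reformulation given in the introduction of \cite{AC} also follows. The involutions $\sigma$ and $\tau\colon(E,\phi)\mapsto(E^*,-\phi^t)$ of $\MM_C(2,0)$ lift along $\pi$ to $\sigma\times(-1)$ and $\ide\times(-1)$. So they are symplectic and commute, and their product is $\iota$. On the fixed locus of $\tau$, the map $(\det,\tr)$ takes values in the finite set $J[2]\times\{0\}$, and its fibre over $(\OO_C,0)$ is $M$. Thus $M$ is a connected component of that fixed locus.
\end{rmk}

\begin{rmk}[The role of the genus]
For a hyperelliptic curve of genus $g\geq3$, the proof of Lemma \ref{split} gives $g$ standard representations of $\Ort_3$ in the first case, and $g-1$ standard representations of $\Ort_2$ in the second. The matrices are square, as Proposition \ref{model} requires, exactly when $g=3$.
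\end{rmk}

\end{document}
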